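# Sweeping past a rough source smooths chaotically advected reacting fields by half a derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-scale structure of nonlinearly interacting species carried by a smooth incompressible flow and forced by a source of Hölder exponent $\beta<1$. The existing prediction for the exponent of the concentrations is $\min(\beta,|\lambda_C|/\lambda)$, where $\lambda_C$ and $\lambda$ are Lyapunov exponents of the chemistry and of the backward flow. We prove that, when the fluid moves past the source, it must be replaced by $\min(1,\beta+\frac12,|\lambda_C|/\lambda)$. As a lower bound on the local mean-square exponent, the new law holds for every source and every stirring flow carried by almost any uniform current. For fractional Gaussian and random wavelet sources it gives the exact pointwise exponent. Hyperbolicity, ergodicity and uniform chemical contraction are not assumed. The consequences are worked out for a plankton model.

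**Nutrient supply over the sea floor and emissions over land vary irregularly down to small scales. It is natural to expect a substance fed by such a source to be at least as irregular as the source. A moving parcel of fluid, however, crosses many small features during its chemical lifetime, and their effects largely cancel. We show that this cancellation is worth exactly half a derivative, and that the gain survives chaotic stirring and nonlinear reactions. A source that is nowhere differentiable can therefore produce a field with Hölder exponent one.**

## I. INTRODUCTION

A decaying substance stirred by a smooth flow is shaped by two competing processes: stirring sharpens gradients and decay erases them. Corrsin [1] studied the resulting spectrum. Neufeld, López and Haynes [2] found that the field changes from smooth to filamental when the stretching rate exceeds the decay rate. Fluctuations of the stretching add intermittency corrections [3–5].

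Hernández-García, López and Neufeld [6] extended this picture to several nonlinearly interacting species and to nonsmooth sources. Their main result, obtained by a scaling argument for hyperbolic ergodic flows, is the Hölder exponent

$$\alpha=\min\left(\beta,\ |\lambda_C|/\lambda\right).\tag{1}$$

Here $\beta$ is the exponent of the roughest source, $\lambda_C<0$ is the largest chemical Lyapunov exponent, and $-\lambda$ is the most negative Lyapunov exponent of the flow. Tzella and Haynes [7] later included reaction delays, with smooth sources. Related theorems are known for invariant graphs of maps [8], including sharp results for hyperbolic maps with one-dimensional fibres [9,10]. We know of no work that revisits the dependence of (1) on $\beta$.

The derivation of (1) estimates a time integral of source differences by the integral of their magnitude. For a rough source this loses a power. Heuristically, two particles a distance $w$ apart see source values that differ by $w^\beta$, but the difference changes sign whenever they have travelled a distance of order $w$. In unit time they collect about $1/w$ contributions of size $w^{\beta+1}$ and random sign, which add up to $w^{\beta+1/2}$.

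This square-root gain is known in other settings. It occurs for line-of-sight integrals through turbulence [11], for projections of Gaussian fields [12], and in the velocity averaging lemmas of kinetic theory [13]. We borrow the Plancherel argument of [13], and we follow [14] in integrating a rough function along a path before estimating it. The difficulty here is that the paths separate exponentially, while the chemical response and $\lambda_C$ itself depend nonlinearly on the source.

In this paper we prove that for sources swept by the fluid the exponent is

$$\alpha_*=\min\left(1,\ \beta+\tfrac12,\ |\lambda_C|/\lambda\right),\tag{2}$$

where the last entry is omitted if $\lambda=0$. Theorem 1 gives the gain for *every* Hölder source, provided the stirring is carried by a generic uniform current. Theorem 2 gives it for random sources with no current needed, in a class of flows that includes the one used in [6]. Theorem 3 shows that (2) is exact. In these settings (1) is false whenever $\beta<\min(1,|\lambda_C|/\lambda)$, which is the whole range where it differs from the smooth-source formula.

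Section II derives these results, Section III applies them to a plankton model, and Section IV lists what remains open.

## II. THE SMALL-SCALE STRUCTURE UNDER ROUGH FORCING

### A. The model and its Lagrangian description

As in [6], we neglect diffusion. On the torus $\mathbb T^d$, $d\ge2$, the concentrations $c\in\mathbb R^N$ obey

$$\partial_tc+v\cdot\nabla c=F(c,x),\qquad F(c,x)=f(c)+B(c)\sigma(x).\tag{3}$$

The Hölder continuous field $\sigma:\mathbb T^d\to\mathbb R^m$ describes sources or variable rate coefficients. The function $f$ and the $N\times m$ matrix $B$ are $C^2$ near a compact convex set $K\subset\mathbb R^N$. We assume that $K$ is *invariant*: solutions of $\dot C=F(C,x(t))$ that start in $K$ stay there, for every continuous path $x(t)$. Throughout, $0<\beta<1$.

The velocity is $v(x,t)=V(x,\vartheta_t\omega)$, where $\vartheta_t$ is a measure-preserving flow on a probability space $\Omega$. It is divergence free and uniformly bounded in $C^2(\mathbb T^d)$. For almost every $\omega$ it is Lipschitz in time near $t=0$. This covers steady, periodic, quasiperiodic and renewing flows, with jumps in time allowed.

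Let $z=(x,\omega)$, with the product probability $\mu$. Write $X_s$ for the position at time $-s$ of the particle that is at $x$ at time zero, and $\Theta_sz=(X_s,\vartheta_{-s}\omega)$. The flow $\Theta_s$ preserves $\mu$. For the particle at $x+h$ we write $X'_s$, and we put $\xi_s=X'_s-X_s$.

Let $\Psi_s:K\to K$ evolve the concentrations from time $-s$ to time zero along the trajectory. The compact sets $\Psi_s(K)$ decrease with $s$, and the long-time field $c(z)$ is a measurably chosen point of their intersection. Its history $C(s)\in K$ satisfies $-dC/ds=F(C,X_s)$. Let $M(t,s)$ propagate infinitesimal concentration changes from time $-s$ to time $-t$, and put $M_s=M(0,s)$.

We call $z$ **stable** if

$$\operatorname{diam}\Psi_s(K)\to0\qquad\text{and}\qquad \lambda_C(z)=\lim_{s\to\infty}s^{-1}\log\|M_s\|<0 .$$

These are the assumptions of [6]: initial data are forgotten, and the chemical exponent is negative.

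Our interest is in $\delta c(h)=c(x+h,\omega)-c(x,\omega)$ for $h$ in the ball $B_r$ of radius $r$. The pointwise Hölder exponent of species $i$ is

$$\alpha_i(z)=\sup\{\theta\le1:\ |\delta c_i(h)|=O(|h|^\theta)\}.$$

**Conventions.** It suffices to consider dyadic $r\to0$. Put $L=\log(1/r)$. Times lie in $[0,AL]$ unless stated otherwise, with $A$ arbitrary but fixed. The symbol $\lesssim$ hides a constant and $\lessapprox$ hides a factor $r^{-o(1)}$. Both may depend on $z$, $\sigma$ and fixed parameters, but are uniform in $h$ and in the times. Parameters range over countable sets, so their exceptional null sets can be combined.

### B. The flow subsystem

Let $J_s=D_xX_s$, and let $\lambda(z)\ge0$ be its top Lyapunov exponent, with Oseledets space $E(z)$. The multiplicative ergodic theorem, in its tempered form [15], gives the following for almost every $z$. For each $\epsilon>0$ there is $R<\infty$ such that, for all real $t\le s$,

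$$\|J_sJ_t^{-1}\|\le Re^{\lambda(s-t)+\epsilon(|s|+|t|)},\qquad \|M(t,s)\|\le Re^{\lambda_C(s-t)+\epsilon(|s|+|t|)}.\tag{4}$$

The second bound is asserted for stable $z$. Moreover $J_sE(z)=E(\Theta_sz)$, and unit vectors of $E(z)$ grow uniformly as $e^{\lambda s+o(s)}$.

We use two further standard facts.

**(P) Perturbation.** On $[0,AL]$, the bounds (4) read $\|J_sJ_t^{-1}\|\lessapprox e^{\lambda(s-t)}$ and $\|M(t,s)\|\lessapprox e^{\lambda_C(s-t)}$. If the matrix generating $M$ is changed by $O(r^p)$ with $p>0$, the formulas of Duhamel and Gronwall give, for the new propagator,

$$\|\tilde M(t,s)-M(t,s)\|\lessapprox r^pe^{\lambda_C(s-t)}.$$

The same holds for $J$, with $\lambda$ in place of $\lambda_C$.

**(Q) Recurrence.** For almost every $z$ in a measurable set $G$, the integers $n$ with $\Theta_nz\in G$ have a positive density, by Birkhoff's theorem. Hence the gaps between these return times are $o(n)$.

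Given $A$ and $\eta>0$, call a time $s\le AL$ **admissible** if $re^{\lambda s}\le r^\eta$.

**Lemma 1.** *For almost every $z$, at admissible times and for $h\in B_r$,*

$$|\xi_s|\lessapprox re^{\lambda s},\qquad |\xi_s-J_sh|\lessapprox (re^{\lambda s})^2 .$$

*Proof.* While $|\xi|\le r^{\eta/2}$, the separation solves a linear equation whose matrix is within $O(r^{\eta/2})$ of the one generating $J$. So (P) gives the first bound, which in turn keeps $|\xi|$ below $r^{\eta/2}$. The second follows from Duhamel's formula, since the nonlinear remainder is $O(|\xi|^2)$. ∎

The next three conditions express that the fluid moves past the source. The unit of time in the first may be chosen freely.

- **(S1)** Particles do not linger: $\int_0^1\!\int|X_s-X_0|^{-\gamma}\,d\mu\,ds<\infty$ for every $0<\gamma<1$.
- **(S2)** Close returns are rare: there is $\gamma_0>0$ such that, for each fixed $\tau>0$, uniformly in $S\ge1$ and $0<\varrho<1$,
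$$\mu\Big\{\min_{\tau\le|s|\le S}|X_s-X_0|\le\varrho\Big\}\lesssim S\varrho^{\gamma_0}.$$
- **(S3)** Almost everywhere, $v\ne0$ and $E$ is not the line spanned by $v$.

Any flow $u$ of our class can be **carried by a current**:

$$v(x,t)=u(x-x_0-Ut,t)+U.\tag{5}$$

We take $x_0$ uniform on $\mathbb T^d$ and $U$ uniform in a ball of any radius, and include them in $\Omega$. The time shift sends $x_0$ to $x_0+Ut$. Almost-everywhere statements then hold for almost every fixed $U$. If $Y_s$ is the backward trajectory of $u$ from $y=x-x_0$, then

$$X_s=Y_s+x_0-Us.\tag{6}$$

The current therefore leaves $J_s$, $\lambda$ and $E$ unchanged.

**Lemma 2.** *Every flow (5) satisfies (S1)–(S3).*

*Proof.* Fix $y$ and the realization of $u$. By (6), the probability over $U$ that $|X_s-X_0|\le\varrho$ is $\lesssim(\varrho/\min(|s|,1))^d$. Hence the mean of $|X_s-X_0|^{-\gamma}$ is $\lesssim s^{-\gamma}$ for $0<s\le1$, which gives (S1). The speed is bounded, so a union bound over times spaced by $\varrho$ gives (S2) with $\gamma_0=d-1$. Finally, $u+U$ almost surely avoids any fixed line, which gives (S3). ∎

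### C. The chemical subsystem

Let $C'$ be a solution in $K$ of $-dC'/ds=f(C')+B(C')g(s)$, driven by an input $g(s)$ in place of $\sigma(X_s)$. The difference $\delta C=C'-C$ satisfies exactly

$$\delta C(t)=\tilde M(t,s)\,\delta C(s)+\int_t^s\tilde M(t,t')B(C'(t'))\,[g(t')-\sigma(X_{t'})]\,dt'.\tag{7}$$

Here $\tilde M$ is generated by the average of $D_cF$ over the segment from $C$ to $C'$. This matrix is within $O(|\delta C|)$ of the one generating $M$.

**Lemma 3.** *For almost every stable $z$ the following holds. Let $p>0$ and $S\le AL$, and suppose that $|g(s)-\sigma(X_s)|\le r^p$ on $[0,S]$. Then, uniformly over all such solutions $C'$,*

$$|\delta C(s)|\lessapprox e^{\lambda_C(S-s)}+r^p,\qquad 0\le s\le S.$$

*Proof.* Apply (4) forward in time and bootstrap the quadratic remainder. This gives the usual stability in first approximation [16]: solutions starting in a small neighbourhood of $c(z)$ approach the reference solution at a uniform exponential rate. The set $\Psi_s(K)$ eventually lies in that neighbourhood. So almost every stable $z$ belongs to one of the sets $\Pi_q$, $q\in\mathbb N$, on which the image of $K$ transported from time $-q$ to any time $t\ge0$ has diameter at most $qe^{-t/q}$.

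Fix a small $\epsilon>0$ and put $s_1=S-\epsilon L$. For $s\ge s_1$ the assertion holds with an extra factor $r^{-\epsilon|\lambda_C|}$, because $K$ is bounded.

If $s_1>0$, use (Q) to choose a return time to $\Pi_q$ in $[S-\epsilon L/2,S-q]$. Let $\hat C$ have input $\sigma(X_s)$ and satisfy $\hat C(S)=C'(S)$. Then

$$|\hat C(s_1)-C(s_1)|\le qr^{\epsilon/2q},\qquad |C'(s_1)-\hat C(s_1)|\le r^{p-O(\epsilon)},$$

the second bound by Gronwall's inequality. Thus $|\delta C(s_1)|\le r^{2p_1}$ for some $0<p_1<p/2$. As long as $|\delta C|\le r^{p_1}$, (7) and (P) give

$$|\delta C(s)|\lessapprox r^{2p_1}e^{\lambda_C(s_1-s)}+r^p.$$

The condition therefore persists down to $s=0$. The assertion follows with the extra factor $r^{-\epsilon|\lambda_C|}$, and $\epsilon$ is arbitrary. ∎

Taking $g=\sigma(X_s)$ shows that almost every stable $z$ lies in one of the sets

$$\Gamma_q=\{z:\ \operatorname{diam}\Psi_s(K)\le qe^{-s/q}\ \text{ for all }s\ge0\}.\tag{8}$$

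We now depart from [6] by integrating the source differences *before* taking magnitudes. For integer $n$ and $t\in[n,n+1]$, put

$$I_n(t,h)=\int_t^{n+1}[\sigma(X'_s)-\sigma(X_s)]\,ds,\qquad D_n(h)=|I_n(n,h)|+\int_n^{n+1}|I_n(t,h)|\,dt.$$

Let $\|\cdot\|_r$ denote either the supremum or the root mean square over $h\in B_r$.

**Lemma 4.** *Let $0<b\le1$. For almost every stable $z$ the following holds. If, for all $A$ and $\eta$,*

$$\|D_n\|_r\lessapprox(re^{\lambda n})^b\quad\text{for admissible }n,\tag{9}$$

*then $\|\delta c\|_r\lessapprox r^{\min(b,|\lambda_C|/\lambda)}$.*

*Proof.* Let $T$ be the integer part of $\min\{(1-2\eta)L/\lambda,\ L/|\lambda_C|\}$, and let $S=T+\eta L/(1+\lambda)$. All times up to $S$ are admissible for a suitable $A$.

Take for $C'$ the history of the particle at $x+h$. By Lemma 1 and Hölder continuity, its input differs from $\sigma(X_s)$ by at most a positive power of $r$ on $[0,S]$. By Lemma 3, $|\delta C|$ is at most a positive power of $r$ on $[0,T]$. So (P) applies there.

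The matrix $\tilde M(0,s)B(C'(s))$ and its $s$-derivative are then both $\lessapprox e^{\lambda_Cs}$. Integrating (7) by parts on each unit interval gives

$$|\delta c(h)|\lessapprox e^{\lambda_CT}+\sum_{n<T}e^{\lambda_Cn}D_n(h).$$

Take the norm and insert (9). The sum has $O(L)$ terms in geometric progression, and $re^{\lambda T}\le1$. Hence $\|\delta c\|_r\lessapprox r^b+e^{\lambda_CT}$. Now let $\eta\to0$. ∎

### D. Scaling behavior for an arbitrary source

**Theorem 1.** *Let $u$ be any flow of our class and let $\sigma\in C^\beta$ be any source. For the flow (5), for almost every current $U$ and almost every stable $z$,*

$$\Big(\frac1{|B_r|}\int_{B_r}|\delta c(h)|^2\,dh\Big)^{1/2}\le r^{\alpha_*-o(1)}.$$

*Proof.* Fix $0<b<\min(1,\beta+\frac12)$. Fix also $y$, $h$ and the realization of $u$, and let $w=\sup_{[n,n+1]}|\xi_s|$. By (6), $w$ does not depend on $(x_0,U)$. The Fourier coefficients of $I_n(t,h)$ as a function of $x_0$ are

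$$\int_t^{n+1}\hat\sigma_k\big(e^{2\pi ik\cdot Y'_s}-e^{2\pi ik\cdot Y_s}\big)e^{-2\pi i(k\cdot U)s}\,ds .$$

The term $k=0$ vanishes. For $k\ne0$ this is a Fourier transform in time, evaluated at $k\cdot U$. The variable $k\cdot U$ has a density $\lesssim1/|k|$. Parseval's identity in $x_0$ and Plancherel's theorem in time therefore give

$$\mathbb E_{x_0,U}|I_n(t,h)|^2\lesssim\sum_{k\ne0}\frac{|\hat\sigma_k|^2}{|k|}\min(1,|k|w)^2\le w^{2b}\sum_{k\ne0}|k|^{2b-1}|\hat\sigma_k|^2 .$$

The last sum is finite, because $b-\frac12<\beta$ and $C^\beta\subset H^{b-1/2}$.

By Lemma 1, the expectation of

$$\sum_{n\ \mathrm{admissible}}(re^{\lambda n})^{-2b}\,\|D_n\|_r^2,$$

with the root-mean-square norm, is $\lessapprox1$. Markov's inequality and the Borel–Cantelli lemma give (9) for almost every $(x_0,U)$. Apply Fubini's theorem and Lemma 4, and let $b$ increase. ∎

The exceptional currents depend on the source, and they cannot be dispensed with. For a shear flow along $x_1$ with $F=-c+\sigma(x_2)$, the solution is $c=\sigma$ and nothing is gained.

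### E. Scaling behavior for random sources

Let $\mathcal H=H^{d/2+\beta}(\mathbb T^d;\mathbb R^m)$, with dual $\mathcal H'$. We consider continuous random sources, independent of the flow, with the following properties.

- **(R1)** $\sigma=\sigma_0+\sigma_1$, where $\sigma_0$ is deterministic and Lipschitz, and $\log\mathbb E\,e^{\langle\sigma_1,\nu\rangle}\lesssim\|\nu\|_{\mathcal H'}^2$ for all finite vector measures $\nu$.
- **(R2)** For smooth $\phi$, the laws of $\sigma$ and $\sigma+\phi$ are at total variation distance $\lesssim\|\phi\|_{\mathcal H}$.

Both hold for $\sigma_1=\sum\zeta_n\psi_n$, where $(\psi_n)$ is a Riesz basis of $\mathcal H$ and the $\zeta_n$ are independent, centred and sub-Gaussian, with a common density whose square root lies in $H^1(\mathbb R)$. Property (R1) follows from Bessel's inequality. For (R2), a shift by $t$ moves the density a squared Hellinger distance $O(t^2)$. This quantity is subadditive over independent coordinates and controls the squared total variation distance.

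Two examples are the fractional Gaussian field, with Fourier variances comparable to $(1+|k|)^{-d-2\beta}$, and a wavelet series with amplitudes $2^{-j\beta}$ at scale $2^{-j}$. The latter lies in $C^\beta$ when the $\zeta_n$ are bounded, for instance with density $\cos^2(\pi t/2)$ on $[-1,1]$.

Statements about random sources refer to those realizations that leave $K$ invariant.

**Lemma 5.** *Assume (R2), and let $\phi$ be smooth with $\|\phi\|_{\mathcal H}\lesssim1$. If a set $\mathcal E$ of sources is disjoint from $\mathcal E+l\rho\phi$ for all integers $1\le l\le\rho^{-1/2}$, then $\mathbb P(\mathcal E)\lesssim\rho^{1/2}$.*

*Proof.* The translates with $0\le l\le\rho^{-1/2}$ are pairwise disjoint, and each has probability at least $\mathbb P(\mathcal E)-O(\rho^{1/2})$. ∎

Since $\|\delta_x-\delta_{x+h}\|_{\mathcal H'}\lesssim|h|^\beta$, (R1) and Kolmogorov's criterion give $\sigma\in C^{\beta'}$ for every $\beta'<\beta$. Lemma 5, applied to a bump of width comparable to $|h|$ and height $|h|^\beta$, shows that the exponent at any given point is almost surely exactly $\beta$. So (1) would apply to these sources with this $\beta$.

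**Theorem 2.** *Assume (S1) and (R1). Almost surely, for almost every stable $z$,*

$$\sup_{h\in B_r}|\delta c(h)|\le r^{\alpha_*-o(1)}.$$

*Proof.* Choose $0<\gamma<1$ and $0<b<\min(1,\beta+\gamma/2)$. Put

$$W_n=\iint_{[n,n+1]^2}|X_s-X_{s'}|^{-\gamma}\,ds\,ds',\qquad \nu=\int_t^{n+1}(\delta_{X'_s}-\delta_{X_s})\,ds,$$

and let $w=\sup_{[n,n+1]}|\xi_s|\le1$. We first show that

$$\|\nu\|_{\mathcal H'}^2\lesssim W_nw^{2b}.\tag{10}$$

Let $\chi_\varrho$ be a smooth mollifier supported in $B_\varrho$. Comparing Fourier multipliers gives

$$\|\nu\|_{\mathcal H'}^2\lesssim\sum_{\varrho\ \mathrm{dyadic},\ \varrho\le1/4}\varrho^{d+2\beta}\|\chi_\varrho*\nu\|_2^2.$$

The pairs $(s,s')$ with $|X_s-X_{s'}|\le\varrho$ have measure at most $\varrho^\gamma W_n$. There are two ranges of $\varrho$.

For $\varrho\ge w$, the mean value theorem bounds $|\chi_\varrho*\nu|$ at any point by a constant times $w\varrho^{-d-1}$ times the time that $X$ spends within $2\varrho$ of that point. The corresponding term of the sum is thus $\lesssim W_n(w/\varrho)^2\varrho^{2\beta+\gamma}$.

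For $\varrho<w$, treat the two paths separately. If either path has two points within $2\varrho$ of each other, the corresponding points of $X$ are within $4w$. The term is thus $\lesssim W_nw^\gamma\varrho^{2\beta}$.

Summing over $\varrho$ proves (10).

By (S1) and stationarity, the $W_n$ have a common finite mean. So $W_n\le n^2$ eventually, for almost every $z$. Fix such a $z$. By (R1), each component of $\langle\sigma_1,\nu\rangle$ exceeds $L\|\nu\|_{\mathcal H'}$ in modulus with probability smaller than any power of $r$. The contribution of $\sigma_0$ is $O(w)$.

Take a union bound over admissible $n$ and over a net in $(t,h)$ whose mesh is a large fixed power of $r$. The net suffices because $I_n$ is Lipschitz in $t$ and $\beta/2$-Hölder in $h$, with constants $e^{O(n)}=r^{-O(1)}$. Borel–Cantelli, (10) and Lemma 1 then give (9) in the supremum norm. Apply Lemma 4, and let $\gamma$ and $b$ increase. ∎

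To show that no further smoothing occurs, the source must be able to reach all the species. Call $z$ **controllable** if no nonzero vector $\ell$ satisfies $\ell^\top M_sB(C(s))=0$ for all $s\ge0$. This is automatic when $B$ has rank $N$.

Call species $i$ **slow** at $z$ if $s^{-1}\log|e_i^\top M_s|\to\lambda_C$. The limit exists almost everywhere by the multiplicative ergodic theorem, and at least one species is slow. This replaces the informal requirement of generic coupling in [6].

**Theorem 3.** *Assume (S1)–(S3), (R1) and (R2). Almost surely, for almost every stable and controllable $z$, every slow species has*

$$\boxed{\ \alpha_i(z)=\min\left(1,\ \beta+\tfrac12,\ |\lambda_C|/\lambda\right).\ }$$

*If $|\lambda_C|/\lambda\ge\min(1,\beta+\frac12)$, this holds for every species. In either case, if $\alpha_*<1$, then for each $\epsilon>0$ the fraction of $h\in B_r$ with*

$$r^{\alpha_*+\epsilon}\le|\delta c_i(h)|\le r^{\alpha_*-\epsilon}$$

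*tends to one.*

*Proof.* In view of Theorem 2, it suffices to prove that $|\delta c_i(h)|>r^\theta$ for all but a vanishing fraction of $h\in B_r$, in each of two cases:

- **(a)** $\theta>\beta+\frac12$;
- **(b)** $\lambda>0$, $\theta>|\lambda_C|/\lambda$, and species $i$ is slow.

Choose $0<\epsilon<1/10$ so that $\theta$ exceeds its threshold by more than $8\epsilon$, and put $\rho=r^\epsilon$. We will modify the source in a thin tube that one particle follows and the other misses.

*Step 1: choice of a time.* For small $\kappa>0$, let $G_\kappa$ be the set of $z$ where:

- the speed is at least $\kappa$;
- the velocity of the particle is $\kappa^{-1}$-Lipschitz for $|s|\le\kappa^3$;
- $E$ contains a unit vector whose component normal to $v$ has length at least $\kappa$.

By (S3), these sets increase to full measure as $\kappa\to0$.

Let $\mathcal T_k=\{0,1/k,\dots,k\}$. Let $G_{k,\kappa}$ be the set of stable $z$ such that $\Theta_tz\in G_\kappa$ for all $t\in\mathcal T_k$, and

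$$\max_{t\in\mathcal T_k,\ j}|\ell^\top M_tB(C(t))e_j|\ge\kappa|\ell|\qquad\text{for all }\ell.$$

By continuity in $t$ and compactness of the unit sphere, almost every stable controllable $z$ lies in some $G_{k,\kappa}$.

In case (a) take $n=0$. In case (b) use (Q) to take a return time $n=(1-3\epsilon)L/\lambda+o(L)$ to $G_{k,\kappa}$. Apply the last inequality at $\Theta_nz$, with $\ell^\top=e_i^\top M_n$. We obtain $T\in n+\mathcal T_k$ and an index $j$ such that

$$\Theta_Tz\in G_\kappa,\qquad |e_i^\top M_TB(C(T))e_j|\gtrapprox e^{\lambda_CT},\qquad re^{\lambda T}\lessapprox\rho^3.\tag{11}$$

By Lebesgue's density theorem, we may assume that $x$ is a density point, at fixed $\omega$, of one of the sets $\Gamma_q$ in (8). Choose $A$ so large that $T+1<AL/2$ for small $r$, $A/q>\theta$, and $A|\lambda_C|/2>\theta$.

*Step 2: the tube.* Let $\chi\ge0$ be smooth, supported in the unit ball, and equal to one on the ball of radius $\frac12$. Put

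$$w=\rho\,re^{\lambda T},\qquad \phi=w^{\beta-1/2}e_j\int_T^{T+\rho}\chi\Big(\frac{\,\cdot-X_s}{w}\Big)ds .$$

Given $T$ and $j$, this function does not depend on $\sigma$ or $h$.

The arc is nearly straight and is traversed at speed at least $\kappa/2$. It therefore spends time $O(w)$ in any ball of radius $w$, and its $w$-neighbourhood has volume $O(w^{d-1})$. For integers $l\ge0$ this gives $|\nabla^l\phi|\lesssim w^{\beta+1/2-l}$ and $\|\phi\|_{H^l}\lesssim w^{d/2+\beta-l}$. Interpolating, and using the bound on the speed, we get

$$\|\phi\|_{\mathcal H}\lesssim1,\qquad \|\phi\|_\infty\lesssim w^{\beta+1/2},\qquad \int_T^{T+\rho}\phi_j(X_s)\,ds\gtrsim\rho\,w^{\beta+1/2}.\tag{12}$$

*Step 3: the second particle misses the tube.* Let $v_T$ be the velocity at $\Theta_Tz$, and let $P$ be the orthogonal projection onto $v_T^\perp$. The unit vector of $E(\Theta_Tz)$ provided by $G_\kappa$ has a preimage under $J_T$ of length $e^{-\lambda T+o(L)}$. Hence $\|PJ_T\|\gtrapprox e^{\lambda T}$.

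All but a fraction $O(\rho^{1/4})$ of the $h\in B_r$ satisfy $|PJ_Th|\ge\rho^{1/4}r\|PJ_T\|$. For these $h$, Lemma 1 and (11) give

$$w+\rho|\xi_T|=o(|P\xi_T|),\qquad |\xi_T|=o(\rho).\tag{13}$$

Take $s\in[T,T+\rho]$ and first let $|t-T|\le\kappa^3$. Then $|X_t-X_s|\ge\kappa|t-s|/2$ and $|\xi_t|\lesssim|\xi_T|$. If $|t-s|$ exceeds a large multiple of $|\xi_T|$, it follows that $|X'_t-X_s|\ge|\xi_T|>w$. Otherwise $|t-T|\le2\rho$, and

$$X'_t-X_s=\xi_T-(t-s)v_T+O(\rho|\xi_T|).$$

Applying $P$ and using (13) again gives $|X'_t-X_s|>w$.

For the remaining times, let $\mathcal R_r$ be the set of $z$ such that $|X_t-X_{T'}|\le\rho^{1/2}$ for some $t,T'\in[0,AL]$ with $kT'$ an integer and $|t-T'|\ge\kappa^3$. By (S2) and stationarity, $\mu(\mathcal R_r)\lesssim L^2\rho^{\gamma_0/2}$, which is summable over dyadic $r$.

By translation invariance, $\mu(\mathcal R_r)$ is also the mean fraction of $h$ with $(x+h,\omega)\in\mathcal R_r$. So for almost every $z$ this fraction tends to zero, and eventually $z\notin\mathcal R_r$.

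The support of $\phi$ lies within $O(\rho)$ of both $X_T$ and $X'_T$. We conclude that, outside a vanishing fraction of $h$ and for all $t\in[0,AL]$,

$$\phi(X'_t)=0,\qquad\text{and}\qquad \phi(X_t)=0\ \text{ unless }|t-T|\lesssim\rho.\tag{14}$$

After discarding another vanishing fraction, we also have $(x+h,\omega)\in\Gamma_q$.

*Step 4: the response.* Replace $\sigma$ by $\sigma+\tau\phi$, where $\rho\le\tau\le1$ and the new source also leaves $K$ invariant. By (14) and (8), the concentration at $x+h$ changes by at most $qr^{A/q}=o(r^\theta)$.

At $x$, apply Lemma 3 with $S=AL$. By (12), the change $\delta C$ in the history is at most a positive power of $r$ on $[0,AL/2]$. Use (7) on this interval. Its first term is $\lessapprox r^{A|\lambda_C|/2}=o(r^\theta)$.

In the integral, only times with $|s-T|\lesssim\rho$ contribute. For these, (P) gives

$$\tilde M(0,s)B(C'(s))=M_TB(C(T))+O(r^pe^{\lambda_CT})$$

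for some $p>0$. By (11), the $(i,j)$ entry keeps a constant sign. Since $\phi_j\ge0$, there is no cancellation, and the $i$th component of the integral has modulus

$$\gtrapprox\rho^2w^{\beta+1/2}e^{\lambda_CT}.$$

In case (a), $T$ is bounded and this is $\gtrapprox r^{\beta+1/2+4\epsilon}$. In case (b), $w=\rho^4r^{o(1)}$ and it is $\gtrapprox r^{|\lambda_C|/\lambda+8\epsilon}$. In both cases, for small $r$,

$$|\delta c_i(h;\sigma+\tau\phi)-\delta c_i(h;\sigma)|>2r^\theta.\tag{15}$$

*Step 5: small increments are unlikely.* The choices in Step 1 depended on $\sigma$, so we take a union over all of them. Fix $z$ and the parameters $i,\theta,\epsilon,k,\kappa,A$. There are $O(L)$ pairs $(T,j)$ with $T\le AL$, $kT$ an integer, $\Theta_Tz\in G_\kappa$ and $re^{\lambda T}\le1$. Each defines a deterministic function $\phi$ satisfying (12).

For each pair and each $h$, let $\mathcal E$ be the set of sources $\sigma$ such that:

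- $\sigma$ leaves $K$ invariant and $|\delta c_i(h;\sigma)|\le r^\theta$;
- (15) holds for every $\tau\in\{\rho,2\rho,\dots\}\cap(0,1]$ for which $\sigma+\tau\phi$ leaves $K$ invariant.

By the triangle inequality, $\sigma$ and such a translate cannot both lie in $\mathcal E$. Lemma 5 gives $\mathbb P(\mathcal E)\lesssim\rho^{1/2}$.

The expected fraction of $h$ for which $\sigma$ lies in any of these sets is thus $O(L\rho^{1/2})$. This is summable over dyadic $r$, so the fraction tends to zero almost surely. Steps 1–4 establish (15), for a suitable pair, outside a vanishing fraction of $h$. Hence $|\delta c_i(h)|>r^\theta$ outside a vanishing fraction, as required. ∎

By Lemma 2, Theorem 3 applies to every stirring flow carried by almost every current. The bounded wavelet series then show that the exponent in Theorem 1 cannot be improved within $C^\beta$.

## III. RESULTS FOR A PLANKTON MODEL

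The model of [6] couples a carrying capacity $Q$, phytoplankton $P$ and zooplankton $Z$:

$$\dot Q=a(\sigma(x)-Q),\qquad \dot P=P(1-P/Q)-PZ,\qquad \dot Z=PZ-b_0Z^2,$$

with $a,b_0>0$. We replace its smooth nutrient source by a rough one satisfying (R1) and (R2), and verify the hypotheses in turn.

*Stability.* For a constant positive source, the coexistence equilibrium is linearly stable. Indeed, $Q$ relaxes at rate $a$, and the $(P,Z)$ block of the Jacobian has trace $-P/Q-b_0Z<0$ and determinant $PZ(1+b_0/Q)>0$. Add a bounded wavelet series of small amplitude to the source. A small sublevel set $K$ of a quadratic Lyapunov function is then invariant, and the dynamics contracts uniformly on it. Every $z$ is stable. At larger amplitudes stability remains a hypothesis, as in [6].

*Controllability.* Here $B=(a,0,0)^\top$. The vector $\ell(s)=M_s^\top\ell$ satisfies

$$\ell_Q'=-a\ell_Q+(P/Q)^2\ell_P,\qquad \ell_P'=(\partial_PF_P)\ell_P+Z\ell_Z.$$

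If $\ell_Q\equiv0$, then $\ell_P\equiv0$, and then $\ell_Z\equiv0$. So every $z$ is controllable, although only one species is forced.

*Zooplankton is slow.* The vectors $\ell$ for which $|\ell^\top M_s|$ decays at a rate faster than $|\lambda_C|$ form a proper subspace. Take a nonzero $y_0$ orthogonal to it. Then $y(s)=M_s^{-1}y_0$ is a nonvanishing solution of the linearized equations, and $y_Z(s)=0$ whenever $Z$ is not slow at $\Theta_sz$.

Suppose this happens on a set of times of positive measure. Then $y_Z'=0$ almost everywhere on that set, which forces $y_P=0$ there. In the same way $y_P'=0$, which forces $y_Q=0$. This is a contradiction, so $Z$ is slow almost everywhere.

For a flow satisfying (S1)–(S3), apply Theorem 3 to the closed equation for $Q$ and then to the full system. This gives

$$\alpha_Q=\min\left(1,\ \beta+\tfrac12,\ a/\lambda\right),\qquad \alpha_Z=\min\left(1,\ \beta+\tfrac12,\ |\lambda_C|/\lambda\right),$$

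where $\lambda_C$ belongs to the three-species system. In addition, $\alpha_Z\le\alpha_P\le\min(1,\beta+\frac12)$.

The morphological transitions differ from those predicted by (1).

- For $\beta\ge\frac12$, weak stirring gives exponent one despite the rough source. The exponent falls below one at $\lambda=|\lambda_C|$, exactly as for a smooth source.
- For $\beta<\frac12$, weak stirring gives a plateau at $\beta+\frac12$. Stirring takes over at $\lambda=|\lambda_C|/(\beta+\frac12)$, rather than at $|\lambda_C|/\beta$. For $\beta=1/3$ the plateau is at $5/6$.

The gain needs no added current in the flow of [6], which alternates shears proportional to $(\cos2\pi x_2,0)$ and $(0,\cos2\pi x_1)$. A short time interval of length $s$ contains at most one switch, so one of the two shears acts for at least $s/2$. The displacement is then at least a constant times $s|\cos2\pi t|$, where $t$ is a uniformly distributed coordinate. Since $|\cos2\pi t|^{-\gamma}$ is integrable for $\gamma<1$, (S1) holds. Theorem 2 therefore contradicts (1) for that flow whenever $\beta<\min(1,|\lambda_C|/\lambda)$.

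There is no conflict with the simulations in [6]. Their external source is smooth. The rough field that forces $P$ and $Z$ there is $Q$, which travels with the fluid and is not swept past the particles.

## IV. CONCLUSIONS AND OPEN QUESTIONS

Motion past a rough source raises its effective exponent from $\beta$ to $\beta+\frac12$, up to the ceiling of one. The gain holds in local mean square for every Hölder source under almost every current. For fractional Gaussian and random wavelet sources, (2) is the exact pointwise law. The proofs also establish the branch $|\lambda_C|/\lambda$ for these sources, with nonlinear multispecies chemistry and without hyperbolicity.

Our results concern almost every point. We have not determined the global structure functions, to which rare stretching histories and slowly moving particles may both contribute. Where the exponent is one, we have proved Hölder regularity of every lower order, but not differentiability.

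For the alternating shear flow without a current we have proved only $\alpha_i\ge\alpha_*$, since we have not verified (S2) and (S3) there. It also remains to treat reactions that depend nonlinearly on the rough field $\sigma$, and to include diffusion.
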